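# The optimal sample size for variance-reduced stochastic approximation in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimating the fixed point of a $\gamma$-contraction on a Banach space from $n$ independent, unbiased, $L$-Lipschitz random operators. Mou, Khamaru, Wainwright, Bartlett and Jordan proved an instance-dependent bound on the operator defect for sample sizes of order $(1-\gamma)^{-4}$, and asked for the smallest sample size at which such a bound can hold. We show that the answer is of order $L^2(\mathcal J_2^2+\log(1/\delta))/(1-\gamma)^2$, where $\mathcal J_2$ is an entropy integral of the norm and $\delta$ is the failure probability. The upper bound has no extra logarithmic factors and is attained in one pass. Its leading term is the sample mean of the noise at the fixed point, with constant one, and its remainder is $O(\log(n)/n)$. Matching lower bounds hold in the sup norm, even when the noise vanishes at the fixed point.

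## 1 Introduction

Let $\mathbb V$ be a separable Banach space, and let $h$ be a $\gamma$-contraction on $\mathbb V$. This paper concerns the estimation of the solution of
$$\theta^*=h(\theta^*) \tag{1}$$
from independent random operators $H_1,\dots,H_n$ with mean $h$. Each $H_t$ is $L$-Lipschitz but may be expansive. Bellman equations are the standard instance of (1), and the relevant norm for them is rarely Euclidean.

Mou et al. [MKW+22] proved that their ROOT-SA algorithm has *operator defect* $\|h(\theta_n)-\theta_n\|$ of order $\mathbb E\|W\|/\sqrt n$. Here $W$ is a Gaussian element with the covariance of the noise at $\theta^*$. Their guarantee requires
$$n\gtrsim \frac{L^2\mathcal J_2^2\log^2(n/\delta)}{(1-\gamma)^4}, \tag{2}$$
where $\mathcal J_2$ is a Dudley integral, of order $\sqrt{\log d}$ for the sup norm on $\mathbb R^d$. They asked for the minimal sample size in general Banach spaces, and whether the constant in the leading term can be reduced to one.

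We settle the first question and obtain the constant one, using a modification of their algorithm.

- **Sample size.** The instance-dependent bound holds once
$$n\gtrsim \frac{L^2\{\mathcal J_2^2+\log(1/\delta)\}}{(1-\gamma)^2}. \tag{3}$$
- **Leading constant.** The defect vector equals minus the sample mean of the noise at $\theta^*$, up to a remainder of order $\log(n)/n$.
- **Estimation error.** At the same sample size, $\|\hat\theta-\theta^*\|$ is controlled by the response of $\theta^*$ to averaged noise. No local linearity is assumed, and there is no higher-order term.
- **Lower bounds.** Each factor in (3) is necessary, and our rate of forgetting the initial point is optimal among one-pass algorithms. The bound $L^2\mathcal J_2^2/(1-\gamma)^2$ holds even for estimators that see the sampled operators in full.

### 1.1 Related work

**Instance-dependent guarantees.** In Euclidean strongly convex optimization, variance reduction gives sharp instance-dependent bounds [FGKS15, LMWJ22]; see also [JP26]. In particular, ROOT-SGD [LMWJ22] has leading constant one. In general norms, [MKW+22] obtain quadratic scaling in $(1-\gamma)^{-1}$, up to logarithms, when $h$ is affine. For sup-norm problems with contractive samples, see [KXWJ21] on $Q$-learning and [BM24] on policy evaluation.

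**Worst-case guarantees.** Stochastic Halpern iterations in normed spaces were analyzed in [BC24]. For nonexpansive maps and target defect $\epsilon$, Diakonikolas [Dia26] obtains $\widetilde O(\epsilon^{-3})$ samples with a Lipschitz oracle, and $\widetilde O(\epsilon^{-2})$ if every sample is nonexpansive. Under bounded variance alone, the complexity in the high-dimensional sup norm is $\widetilde\Theta(\epsilon^{-3})$ [DGM26]. Sarkar and Aggarwal [SA26] obtain $\widetilde O(\epsilon^{-2})$ when the oracle has finitely many observable states, with polynomial dependence on their number. These bounds are not expressed through the noise at $\theta^*$.

**Sources of the techniques.** Our outer recursion is a minibatch form of the one in [LMWJ22, MKW+22]. The inner solver combines inexact proximal steps [Roc76], recentering [JZ13] and gradually decreasing regularization [Dia25]. Its nested structure is in the spirit of recursive regularization [All18] and recursive preconditioning [ST14]. One lower bound uses a chain construction of the kind familiar from [NY83, ACD+23].

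**Notation.** For a random element $X$, write $|X|_p=(\mathbb E\|X\|^p)^{1/p}$. The letters $c,c_1$ denote positive universal constants that may change between occurrences.

## 2 Problem set-up and the algorithm

### 2.1 Problem formulation

The operators $H_t$ are i.i.d. and jointly measurable, with $\mathbb EH_t(\theta)=h(\theta)$. Define
$$F(\theta)=h(\theta)-\theta,\qquad \varepsilon_t(\theta)=H_t(\theta)-h(\theta),\qquad \xi_t=\varepsilon_t(\theta^*),\qquad \bar\xi_m=\frac1m\sum_{t\le m}\xi_t .$$
The assumptions of [MKW+22] are the following.

- **(A1)** $h$ is a $\gamma$-contraction.
- **(A2)** $H_t$ is almost surely $L$-Lipschitz, with $L\ge1$.
- **(A3)** $\|\xi_t\|\le b_*$ almost surely.

Our proofs use only three consequences of them, for one fixed $p\ge1$.

- **(B1)** $h$ is nonexpansive, $F$ is a bijection, and $\|F(x)-F(y)\|\ge\lambda\|x-y\|$ for some $\lambda\in(0,1]$ and all $x,y$.
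- **(B2)** For some $\kappa\ge1$ and all $x,y,m$, we have $\big|\sum_{t\le m}(\varepsilon_t(x)-\varepsilon_t(y))\big|_p\le\kappa\sqrt m\,\|x-y\|$.
- **(B3)** For some $a,b\ge0$ and all $m$, we have $\big|\sum_{t\le m}\xi_t\big|_p\le a\sqrt m+b$.

Let $\Gamma$ be a subset of the dual unit ball with $\|x\|=\sup_{u\in\Gamma}\langle u,x\rangle$. Let $W$ be a centered Gaussian element with the covariance of $\xi_1$, and put
$$\sigma^2=\sup_{u\in\Gamma}\mathbb E\langle u,W\rangle^2,\qquad \mathcal J_q=\int_0^\infty[\log N(s;\Gamma,\rho)]^{1/q}\,ds .$$
Here $N(s;\Gamma,\rho)$ is the covering number for $\rho(u,u')=\sup_{e\in E}|\langle u-u',e\rangle|$. The set $E$ is any subset of the unit ball that almost surely contains $\xi_t/b_*$ and each normalized increment $(\varepsilon_t(x)-\varepsilon_t(y))/(2L\|x-y\|)$. The whole ball is always allowed, and then $\rho$ is the dual norm. The paper [MKW+22] also permits an $n$-dependent pseudo-metric, which its examples do not need and which we do not treat.

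**Lemma 1.** *Assumptions (A1)–(A3) imply (B1)–(B3) for every $p\ge1$, with*
$$\lambda=1-\gamma,\quad \kappa=cL(\mathcal J_2+\sqrt p),\quad a=c(\mathbb E\|W\|+\sigma\sqrt p),\quad b=cb_*(\mathcal J_1+p).$$

See Appendix B for the proof. The conditions (B1)–(B3) also cover two other settings.

- If $h$ is affine and its linear part satisfies $\|A\|\le1$ and $\|A^m\|\le\frac12$, then (B1) holds with $\lambda=1/(2m)$. This is the multi-step setting of [MKW+22, Theorem 3].
- In a space of type 2, (B2) and (B3) hold with $p=2$ whenever the noise is mean-square Lipschitz and $\mathbb E\|\xi_1\|^2<\infty$.

Under (B1), let $\Phi(u)$ be the fixed point of $h+u$, so that $F(\Phi(u))+u=0$. The map $\Phi$ is $1/\lambda$-Lipschitz, and $\Phi(0)=\theta^*$.

### 2.2 The algorithm

Write $\hat F_m(x)$ for the average of $H_t(x)-x$ over $m$ fresh samples. Write $\hat\Delta_m(y,x)$ for the average of $H_t(y)-H_t(x)-(y-x)$ over $m$ fresh samples. Set
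$$\mu_j=128\cdot16^{-j},\qquad s_j=\lceil 2^{28}\kappa^2/\mu_j^2\rceil,\qquad B=\lceil2^{65}\kappa^2/\lambda^2\rceil .$$
We have not tried to optimize the numerical constants.

Given $(x,v)$, the routine $\mathrm{Res}_j$ approximately solves $v+F(y)-F(x)=\mu_j(y-x)$ for $y$. The routine $\mathrm{Solve}$ approximately solves the same equation with right-hand side zero.

> **$\mathrm{Res}_0(x,v)$.** Return $x+v/\mu_0$.
>
> **$\mathrm{Res}_j(x,v)$, $j\ge1$.** Set $y\leftarrow x$. Perform the following update 160 times and return $y$:
> $$y\leftarrow\mathrm{Res}_{j-1}\big(y,\ v+\hat\Delta_{s_j}(y,x)-\mu_j(y-x)\big).$$
>
> **$\mathrm{Solve}(x,v)$.** Let $j_*$ be the least $j$ with $\mu_j\le\lambda/512$. Set $y\leftarrow x$. Perform the following update for $j=1,\dots,j_*$ and return $y$:
> $$y\leftarrow\mathrm{Res}_j\big(y,\ v+\hat\Delta_{s_j}(y,x)-\mu_j(y-x)\big).$$

Descending one level multiplies the number of calls by 160 and divides the batch size by about 256. The total cost is therefore dominated by the top level, which is the source of the quadratic scaling. By Lemma 3 below, $\mathrm{Solve}$ needs at most $B$ samples. We discard samples so that it consumes exactly $B$.

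The full procedure takes a point $\theta_{\rm init}$, an integer $R\ge0$ and a sample size $n\ge4(R+2)B$. Put $n'=n-2RB$, let $I\ge1$ be the largest integer with $2^{I+2}B\le n'$, and let $K=2I+1$. The batch sizes first increase and then decrease:
$$m_k=m_{K+1-k}=2^{k-1}B\quad(1\le k\le I),\qquad m_{I+1}=n'-(2^{I+1}+2I-1)B .$$
Let $N_k=m_1+\dots+m_k$, with $N_0=0$.

> **Algorithm 1.**
>
> 1. Starting from $\theta_{\rm init}$, apply $\theta\leftarrow\mathrm{Solve}(\theta,\hat F_B(\theta))$ a total of $R$ times. Call the result $\theta_0$.
> 2. For $k=1,\dots,K$, let $\hat F^{(k)}$ be the average of $H_t-\mathrm{Id}$ over one fresh batch of size $m_k$, and set
> $$v_k=\hat F^{(k)}(\theta_{k-1})+\frac{N_{k-1}}{N_k}\big\{v_{k-1}-\hat F^{(k)}(\theta_{k-2})\big\},\qquad \theta_k=\mathrm{Solve}(\theta_{k-1},v_k).$$
> The second term of $v_k$ is absent when $k=1$.
> 3. Return $\hat\theta=\theta_K$.

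The algorithm consumes exactly $n$ samples in one pass. It evaluates each sample at no more than two points and stores $O(\log(2/\lambda))$ vectors.

## 3 Main results

### 3.1 Upper bounds on the operator defect

Define the higher-order term
$$\mathcal H_n(a,b)=\frac{a\sqrt B\,\{\log(n/B)+\sqrt R\}+b}{n}.$$
Since $n\ge4(R+2)B$, we always have $\mathcal H_n(a,b)\le 2a/\sqrt n+b/n$.

**Theorem 1.** *Under (B1)–(B3), for every $R\ge0$ and $n\ge4(R+2)B$,*
$$\big|h(\hat\theta)-\hat\theta+\bar\xi_n\big|_p\le c\,\mathcal H_n(a,b)+\frac{4B}{n}e^{-R}\,\|h(\theta_{\rm init})-\theta_{\rm init}\|. \tag{4}$$

See Section 5.1 for the proof. To obtain a tail bound, take $p=\log(2/\delta)$ and use Lemma 1 together with Markov's inequality $\mathbb P(\|X\|>e|X|_p)\le e^{-p}$.

**Corollary 1.** *Assume (A1)–(A3) and let $\delta\in(0,\frac12)$. For $p=\log(2/\delta)$, the block size $B$ is of the order of the right-hand side of (3). For $n\ge4(R+2)B$, with probability at least $1-\delta$,*
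$$\|h(\hat\theta)-\hat\theta\|\le\frac c{\sqrt n}\Big\{\mathbb E\|W\|+\sigma\sqrt{\log\tfrac1\delta}\Big\}+\frac{cb_*}n\Big\{\mathcal J_1+\log\tfrac1\delta\Big\}+\frac{cB}ne^{-R}\|h(\theta_{\rm init})-\theta_{\rm init}\|.$$

This is the conclusion of [MKW+22, Theorem 1], with (3) in place of (2). In addition, the term containing $b_*$ no longer carries a factor $(1-\gamma)^{-1}$.

**Leading constant and semi-norms.** Suppose that a semi-norm satisfies $\|\cdot\|_C\le\mathcal D\|\cdot\|$. By (4), $\|F(\hat\theta)\|_C$ differs from $\|\bar\xi_n\|_C$ in $L^p$ by at most $\mathcal D$ times the right-hand side of (4). Thus the leading constant is one, and the remainder is $O(\log(n)/n)$ for fixed $R$. The remainder in [MKW+22, Corollary 1] is of order $n^{-3/4}$.

**Asymptotic optimality.** If $\sqrt n\,\bar\xi_n\Rightarrow W$ and $R$ is fixed, then (4) gives $\sqrt n\,F(\hat\theta)\Rightarrow W$. If $h$ is also Fréchet differentiable at $\theta^*$ with derivative $A$, and (A1) holds, the delta method gives $\sqrt n(\hat\theta-\theta^*)\Rightarrow(\mathrm{Id}-A)^{-1}W$. In finite dimensions this is the local asymptotic minimax limit discussed in [MKW+22, Section 3.2.1].

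### 3.2 Upper bounds on the estimation error

Define
$$D(m)=|\Phi(\bar\xi_m)-\theta^*|_p .$$
This measures how far the fixed point moves when $h$ is shifted by an average of $m$ noise vectors.

**Theorem 2.** *Assume (B1), (B2) and $|\xi_1|_p<\infty$, and let $n\ge4(R+2)B$.*

*(a) We have*
$$|\hat\theta-\theta^*|_p\le c\max_{m\le n}\frac mnD(m)+\frac{4B}ne^{-R}\|\theta_{\rm init}-\theta^*\|.$$

*(b) Let $\psi$ be a continuous semi-norm such that $\|\Phi(u)-\Phi(u')\|\le\psi(u-u')$ for all $u,u'$. Suppose that $|\psi(\sum_{t\le m}\xi_t)|_p\le a'\sqrt m+b'$ for all $m$. Then*
$$|\hat\theta-\Phi(\bar\xi_n)|_p\le c\,\mathcal H_n(a',b')+\frac{4B}ne^{-R}\|\theta_{\rm init}-\theta^*\|.$$

See Section 5.1 for the proof. By part (a), any bound $D(m)\le C/\sqrt m+C'/m$ passes to $\hat\theta$ up to a constant factor. The local linearity assumption of [MKW+22, Theorem 2] is one way to bound $D(m)$. That theorem has an additional term of order $(1-\gamma)^{-2}n^{-3/4}\,\mathbb E\|W\|$, which is absent here.

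If $h$ is affine with linear part $A$, part (b) applies with $\psi(u)=\|(\mathrm{Id}-A)^{-1}u\|$. It identifies $(\mathrm{Id}-A)^{-1}\bar\xi_n$ as the leading term of $\hat\theta-\theta^*$.

### 3.3 Lower bounds on the sample size

Let $\mathbb V=(\mathbb R^d,\|\cdot\|_\infty)$, for which $\mathcal J_2^2\le c\log(2d)$. Fix $L\ge2$, $\gamma\in[0.99,1)$ and $\theta_{\rm init}=0$, and put $n_*=L^2\log d/(1-\gamma)^2$.

Call an instance *noiseless at the solution* if it satisfies (A1)–(A3) with $b_*=0$ and has $F(0)\ne0$. On such an instance, only the initial-error term of Corollary 1 is nonzero. A *one-pass $q$-query algorithm* may be randomized, and evaluates $H_t$ at up to $q$ adaptively chosen points before moving permanently to $H_{t+1}$.

**Theorem 3.** *In each case below, there is an instance, noiseless at the solution, with the stated property.*

*(a) Suppose $d\ge(L/(1-\gamma))^4$ and $n\le c_1n_*$. For any estimator, even one given $H_1,\dots,H_n$ in full,*
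$$\mathbb P\big(\|F(\hat\theta)\|\ge\tfrac12\|F(0)\|\big)\ge\tfrac34 .$$
*The operator $h$ can be taken to be affine.*

*(b) Suppose $\sqrt d\ge c\log(qL/(1-\gamma))$. For any $n$ and any one-pass $q$-query algorithm,*
$$\mathbb P\big(\|F(\hat\theta)\|\ge e^{-c(1+n/n_*)}\|F(0)\|\big)\ge\tfrac34 .$$

*(c) Suppose $d\ge2(qn+1)$. For any one-pass $q$-query algorithm,*
$$\mathbb P\big(\|F(\hat\theta)\|\ge\tfrac12\|F(0)\|\big)\ge\tfrac14e^{-cn(1-\gamma)^2/L^2}.$$

See Appendix A for the proof. Parts (a) and (c) show that, in high dimensions, no one-pass algorithm with a bounded number of queries per sample can satisfy a bound like Corollary 1 below the order (3). This is so whatever constants multiply the noise terms, provided that the coefficient of the initial defect is less than $\frac12$. At a fixed confidence level, part (a) extends this conclusion to all estimators. Part (b) matches the forgetting rate $e^{-cn/B}$ obtained by taking $R$ of order $n/B$.

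## 4 Consequences for specific use cases

**Zero-sum Markov games.** Consider a discounted game with $d$ state–action triples, observed through the generative model of [MKW+22, Appendix D]. The sampled Bellman operators satisfy (A2) in the sup norm with $L=1$. Corollary 1 therefore applies once $n\gtrsim\log(d/\delta)/(1-\gamma)^2$, whereas the earlier requirement was of order $(1-\gamma)^{-4}$.

In this setting $\Phi(u)$ is the optimal $Q$-function of the game with rewards shifted by $u$. Theorem 2(a) thus gives an instance-dependent bound on the estimation error. It avoids the local linearity condition, whose validity for games was left open in [MKW+22].

**Average-cost policy evaluation.** Let $P$ be a transition matrix on $d$ states such that any two rows of $P^{t_{\rm mix}}$ are within total variation distance $\frac12$. Work modulo constants in the span norm, with a generative model and bounded costs. Then $\|P\|\le1$, $\|P^{t_{\rm mix}}\|\le\frac12$ and $L=1$, and $\Gamma$ can be chosen with at most $d^2$ elements.

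Hence $B\lesssim t_{\rm mix}^2\log(d/\delta)$. Theorem 2(b) shows that $\hat\theta-\theta^*$ equals $(\mathrm{Id}-P)^{-1}\bar\xi_n$ up to a remainder of order $\log(n)/n$.

## 5 Proofs

We use two facts throughout. First, nonexpansiveness of $h$ gives, for every $\mu>0$,
$$\|F(y)-F(y')-\mu(y-y')\|\ge(1+\mu)\|y-y'\|-\|h(y)-h(y')\|\ge\mu\|y-y'\|. \tag{5}$$
Second, every batch is independent of the points at which it is evaluated. By conditioning, (B2) therefore holds for these random points, with $|x-y|_p$ in place of $\|x-y\|$. The same applies to the inputs of the two lemmas below.

### 5.1 Proofs of Theorems 1 and 2

Put $\eta=1/128$ and $\beta=\kappa/(\lambda\sqrt B)\le2^{-12}$. We first state the guarantees for the inner solver. We then analyze the two stages of Algorithm 1 and combine the bounds.

#### Step 1: The inner solver

Given $(x,v)$, write $G_j(y)=v+F(y)-F(x)-\mu_j(y-x)$.

**Lemma 2.** *The routine $\mathrm{Res}_j(x,v)$ uses at most $2^{38}\kappa^2/\mu_j^2$ samples and returns $y$ with $|G_j(y)|_p\le\|v\|/64$.*

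**Lemma 3.** *Let $x^\dagger=\Phi(v-F(x))$. The routine $\mathrm{Solve}(x,v)$ needs at most $B$ samples and returns $y$ with*
$$|v+F(y)-F(x)|_p\le\eta\lambda\|x^\dagger-x\|,\qquad |y-x^\dagger|_p\le\eta\|x^\dagger-x\|.$$

Both lemmas are proved in Section 5.2.

#### Step 2: The warm start

Consider one round started at $\theta$, and let $r=|\theta-\theta^*|_p$. The target of $\mathrm{Solve}$ is $x^\dagger=\Phi(u)$, where $u$ is the batch average of $\varepsilon_t(\theta)$. By (B2), $u$ is within $\lambda\beta r$ in $L^p$ of the batch average of $\xi_t$. Hence $|x^\dagger-\theta^*|_p\le D(B)+\beta r$.

By Lemma 3, the error after the round is at most
$$(1+\eta)(D(B)+\beta r)+\eta r\le\tfrac98D(B)+r/e .$$
Iterating this bound gives
$$r_0:=|\theta_0-\theta^*|_p\le e^{-R}\|\theta_{\rm init}-\theta^*\|+2D(B). \tag{6}$$

#### Step 3: The main loop

Let $N=N_K=n'-KB$ and $\omega_k=\sqrt{B/m_k}$. The definition of $I$ gives $2^IB\le m_{I+1}\le6\cdot2^IB$ and $KB\le\frac38n'$. Also $n'\ge n/2$. It follows that
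$$m_k\le12N_{k-1},\qquad N_k\le13N_{k-1},\qquad \omega_k\le4\omega_{k-1}\qquad(k\ge2),$$
$$\omega_1=\omega_K=1,\qquad\sum_k\omega_k\le7,\qquad N\ge n/4,\qquad K\le2\log_2(n/B).$$

Let $\zeta_k$ be the average of $\xi_t$ over the first $k$ batches of the main loop. It has the law of $\bar\xi_{N_k}$. Define
$$\Delta_k=N_k|\Phi(\zeta_k)-\Phi(\zeta_{k-1})|_p,\qquad \Lambda=B\{r_0+D(B)\}+\sum_{k=2}^K\omega_k\{\Delta_k+m_kD(N_{k-1})\}.$$
We claim that
$$|F(\hat\theta)+\zeta_K|_p\le\lambda\Lambda/N . \tag{7}$$
By (B1), this implies $|\hat\theta-\Phi(\zeta_K)|_p\le\Lambda/N$.

To prove the claim, put $u_k=v_k-F(\theta_{k-1})$ and $z_k=u_k-\zeta_k$. The target of the $k$th call to $\mathrm{Solve}$ is $x_k=\Phi(u_k)$. Define
$$g_k=N_k|x_k-\theta_{k-1}|_p,\qquad T=\sum_k\omega_kg_k,\qquad Z=\max_kN_k|z_k|_p/\lambda .$$
These quantities are finite, by induction on $k$. Lemma 3 and the Lipschitz property of $\Phi$ give
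$$N_k|\theta_k-x_k|_p\le\eta g_k,\qquad N_k|x_k-\Phi(\zeta_k)|_p\le Z. \tag{8}$$

*Bounding $T$.* We have $g_1\le Z+B\{r_0+D(B)\}$. For $k\ge2$, apply the triangle inequality along the points $x_k,\Phi(\zeta_k),\Phi(\zeta_{k-1}),x_{k-1},\theta_{k-1}$. By (8), this yields
$$g_k\le\Delta_k+14Z+13\eta g_{k-1}.$$
Multiplying by $\omega_k$ and summing gives $T\le\Lambda+98Z+52\eta T$. Since $52\eta\le\frac12$,
$$T\le2\Lambda+196Z. \tag{9}$$

*Bounding $Z$.* Let $\bar\varepsilon_k$ be the average of $\varepsilon_t$ over batch $k$. The recursion for $v_k$ is equivalent to
$$N_kz_k-N_{k-1}z_{k-1}=N_{k-1}\{\bar\varepsilon_k(\theta_{k-1})-\bar\varepsilon_k(\theta_{k-2})\}+m_k\{\bar\varepsilon_k(\theta_{k-1})-\bar\varepsilon_k(\theta^*)\}.$$
For $k=1$, the right-hand side has $L^p$ norm at most $\lambda\beta Br_0$. For $k\ge2$, (8) gives
$$N_{k-1}|\theta_{k-1}-\theta_{k-2}|_p\le(1+\eta)g_{k-1},\qquad m_k|\theta_{k-1}-\theta^*|_p\le12(\eta g_{k-1}+Z)+m_kD(N_{k-1}).$$
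By (B2), the right-hand side therefore has $L^p$ norm at most
$$\lambda\beta\omega_k\{2g_{k-1}+12Z+m_kD(N_{k-1})\}.$$
Summing over $k$ and using (9), we find
$$Z\le\beta(\Lambda+8T+84Z)\le\beta(17\Lambda+1652Z).$$
Since $\beta\le2^{-12}$, it follows that $Z\le\Lambda/100$, and then $T\le4\Lambda$.

Finally, $g_K\le T$ because $\omega_K=1$. Lemma 3 now gives
$$|F(\hat\theta)+\zeta_K|_p\le|F(\theta_K)+u_K|_p+|z_K|_p\le\lambda(\eta T+Z)/N\le\lambda\Lambda/N,$$
which is (7).

#### Step 4: Completing the proofs

*Theorem 2(a).* Let $M=\max_{m\le n}mD(m)$. Then $\Delta_k\le N_k\{D(N_k)+D(N_{k-1})\}\le14M$ and $m_kD(N_{k-1})\le12M$. By (6),
$$\Lambda\le cM+Be^{-R}\|\theta_{\rm init}-\theta^*\|.$$
The result follows from $|\hat\theta-\theta^*|_p\le\Lambda/N+D(N)$ and $N\ge n/4$.

*Theorem 2(b).* Let $S(m)=a'\sqrt m+b'$, so that $D(m)\le S(m)/m$. The vector $N_k(\zeta_k-\zeta_{k-1})$ equals the sum of $\xi_t$ over batch $k$, minus $m_k\zeta_{k-1}$. Hence
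$$\Delta_k+m_kD(N_{k-1})\le S(m_k)+\frac{2m_k}{N_{k-1}}S(N_{k-1})\le25S(m_k).$$
Since $\omega_kS(m_k)=a'\sqrt B+b'\omega_k$, inequality (6) gives
$$\Lambda\le c(Ka'\sqrt B+b')+Be^{-R}\|\theta_{\rm init}-\theta^*\|.$$

Next, $n(\bar\xi_n-\zeta_K)$ equals the sum of the other $n-N$ noise vectors, minus $(n-N)\zeta_K$. As $n-N=(2R+K)B\le3N$, we have
$$|\psi(\bar\xi_n-\zeta_K)|_p\le4S((2R+K)B)/n .$$
Combining the last two displays,
$$\frac\Lambda N+|\psi(\bar\xi_n-\zeta_K)|_p\le c\,\mathcal H_n(a',b')+\frac{4B}ne^{-R}\|\theta_{\rm init}-\theta^*\|. \tag{10}$$
By (7), the left-hand side of (10) bounds $|\hat\theta-\Phi(\bar\xi_n)|_p$.

*Theorem 1.* Apply (10) with $\psi=\|\cdot\|/\lambda$ and $(a',b')=(a,b)/\lambda$. By (7), $\lambda$ times the left-hand side bounds $|F(\hat\theta)+\bar\xi_n|_p$. It remains to use $\lambda\|\theta_{\rm init}-\theta^*\|\le\|F(\theta_{\rm init})\|$. ∎

### 5.2 Proofs of the key lemmas

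#### Proof of Lemma 2

We use induction on $j$. For $j=0$ we have $G_0(y)=F(y)-F(x)$, whose norm is at most $2\|v\|/\mu_0=\|v\|/64$.

Now let $j\ge1$. Denote the iterates by $y_0=x,y_1,\dots,y_{160}$, and put $r_i=|G_j(y_i)|_p$. Let $\hat g_i$ be the estimate of $G_j(y_i)$ that is passed to $\mathrm{Res}_{j-1}$.

Since $G_j(x)=v$, inequality (5) gives $\mu_j\|y_i-x\|\le\|G_j(y_i)\|+\|v\|$. By (B2) and the choice of $s_j$,
$$e_i:=|\hat g_i-G_j(y_i)|_p\le2^{-14}(r_i+\|v\|).$$

Put $w=y_{i+1}-y_i$ and $f=\hat g_i+F(y_{i+1})-F(y_i)-16\mu_jw$. As $\mu_{j-1}=16\mu_j$, the induction hypothesis gives $|f|_p\le|\hat g_i|_p/64$. By (5), $16\mu_j\|w\|\le\|f-\hat g_i\|$. The identity
$$G_j(y_{i+1})=\{G_j(y_i)-\hat g_i\}+f+15\mu_jw$$
then yields
$$r_{i+1}\le e_i+\big(\tfrac{15}{16}+\tfrac2{64}\big)|\hat g_i|_p\le\tfrac{31}{32}r_i+2e_i .$$

We have $r_0=\|v\|$. Whenever $r_i\le\|v\|$, the last display gives $r_{i+1}\le\frac{31}{32}r_i+2^{-12}\|v\|\le\|v\|$. This recursion therefore holds for all $i$, and
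$$r_{160}\le(e^{-5}+2^{-7})\|v\|\le\|v\|/64 .$$

The sample counts satisfy $C_0=0$ and $C_j=160(s_j+C_{j-1})$, where $s_j\le2^{29}\kappa^2/\mu_j^2$. Thus
$$\mu_j^2C_j\le160\cdot2^{29}\kappa^2+\tfrac58\,\mu_{j-1}^2C_{j-1},$$
which implies $\mu_j^2C_j\le2^{38}\kappa^2$. ∎

#### Proof of Lemma 3

Let $r=\|x^\dagger-x\|$, and let $y_j$ be the iterate after level $j$, with $y_0=x$. We show by induction that
$$|G_j(y_j)|_p\le\mu_jr,\qquad |y_j-x|_p\le3r. \tag{11}$$
The first bound implies the second. Indeed, $\|G_j(x^\dagger)\|=\mu_jr$, so (5) gives $|y_j-x^\dagger|_p\le2r$.

For $j=0$, we have $\|G_0(x)\|=\|F(x)-F(x^\dagger)\|\le2r\le\mu_0r$. If (11) holds at level $j-1$, then
$$|G_j(y_{j-1})|_p\le16\mu_jr+15\mu_j\cdot3r=61\mu_jr .$$
By (B2), the estimate of $G_j(y_{j-1})$ passed to $\mathrm{Res}_j$ has $L^p$ error $e\le3\cdot2^{-14}\mu_jr$. Moreover,
$$G_j(y_j)=G_j(y_{j-1})+F(y_j)-F(y_{j-1})-\mu_j(y_j-y_{j-1}).$$
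Lemma 2 therefore gives $|G_j(y_j)|_p\le e+(61\mu_jr+e)/64\le\mu_jr$, which proves (11).

At the last level, (11) gives $|v+F(y)-F(x)|_p\le4\mu_{j_*}r\le\eta\lambda r$. The distance bound follows from (B1). Since $\mu_{j_*}>2^{-13}\lambda$, the number of samples is
$$\sum_{j\le j_*}(s_j+C_j)\le2^{39}\kappa^2/\mu_{j_*}^2\le B .\qquad∎$$

## 6 Discussion

For instance-dependent estimation of a contractive fixed point, the minimal sample size is quadratic in $L/(1-\gamma)$. One pass suffices to attain it together with the optimal leading constant. Several questions remain.

- **Simpler algorithms.** Our numerical constants are far too large for practical use. We do not know whether ROOT-SA itself succeeds at the sample size (3).
- **Other regimes.** The lower bounds concern the sup norm in growing dimension, with $L\ge2$. They do not determine the threshold in a fixed dimension or for nonexpansive samples.
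- **Finer terms.** We have not shown that the factor $\log(n/B)$ in $\mathcal H_n$ is necessary. Also, Theorem 3 treats $R$ and $\log(1/\delta)$ separately, whereas our sample size contains their product.

## References

- [ACD+23] Y. Arjevani, Y. Carmon, J. Duchi, D. Foster, N. Srebro, B. Woodworth. Lower bounds for non-convex stochastic optimization. *Math. Program.*, 2023.
- [All18] Z. Allen-Zhu. How to make the gradients small stochastically. *NeurIPS*, 2018.
- [BC24] M. Bravo, J. P. Contreras. Stochastic Halpern iteration in normed spaces and applications to reinforcement learning. arXiv:2403.12338.
- [BM24] M. Boveiri, P. Mohajerin Esfahani. Variance-reduced cascade Q-learning: algorithms and sample complexity. arXiv:2408.06544.
- [DGM26] J. Diakonikolas, C. Guzmán, D. Martínez-Rubio. Oracle complexity of stochastic fixed-point equations with nonexpansive maps. arXiv:2609.09524.
- [Dia25] J. Diakonikolas. Pushing the complexity boundaries of fixed-point equations. Preprint, 2025.
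- [Dia26] J. Diakonikolas. Solving stochastic fixed-point equations with high probability. arXiv:2607.09097.
- [FGKS15] R. Frostig, R. Ge, S. Kakade, A. Sidford. Competing with the empirical risk minimizer in a single pass. *COLT*, 2015.
- [JP26] L. Jiang, A. Pananjady. Instance-optimal stochastic convex optimization: can we improve upon sample-average and robust stochastic approximation? arXiv:2603.25657.
- [JZ13] R. Johnson, T. Zhang. Accelerating stochastic gradient descent using predictive variance reduction. *NeurIPS*, 2013.
- [KXWJ21] K. Khamaru, E. Xia, M. Wainwright, M. Jordan. Instance-optimality in optimal value estimation: adaptivity via variance-reduced Q-learning. arXiv:2106.14352.
- [LMWJ22] C. J. Li, W. Mou, M. Wainwright, M. Jordan. ROOT-SGD: sharp nonasymptotics and asymptotic efficiency in a single algorithm. *COLT*, 2022.
- [MKW+22] W. Mou, K. Khamaru, M. Wainwright, P. Bartlett, M. Jordan. Optimal variance-reduced stochastic approximation in Banach spaces. arXiv:2201.08518.
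- [NY83] A. Nemirovski, D. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.
- [Roc76] R. T. Rockafellar. Monotone operators and the proximal point algorithm. *SIAM J. Control Optim.*, 1976.
- [SA26] D. Sarkar, V. Aggarwal. Optimal accuracy dependence for Markovian fixed-point computation in Banach spaces. arXiv:2612.15538.
- [ST14] D. Spielman, S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. *SIAM J. Matrix Anal. Appl.*, 2014.

## Appendix A: Proof of Theorem 3

Put $\lambda=1-\gamma$, $\nu=(L-1)/9$ and $\alpha=2\lambda/\nu$. Then $18\lambda/L\le\alpha\le36\lambda/L$ and $\alpha\le\frac12$.

For $z\in\{0,1\}^d$, let $P_z$ be the law of a vector $Y\in\{\pm\nu\}^d$ with independent coordinates and mean $2\lambda z$. Note that $\|Y-2\lambda w\|\le\frac32\nu$ for all $w\in\{0,1\}^d$.

Let $k=\lfloor\sqrt d\rfloor$, and split the first $k^2$ coordinates into $k$ blocks of size $k$. Let $\mathcal Z$ be the set of binary vectors with exactly one 1 in each block and zeros elsewhere. Then $|\mathcal Z|=k^k$, and distinct elements are at distance 1. Bounding relative entropy by the $\chi^2$ divergence in each coordinate gives $\mathrm{KL}(P_z\|P_0)\le k\alpha^2$ for $z\in\mathcal Z$.

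We use the list form of Fano's inequality. Let $z$ be uniform on $\mathcal Z$, and suppose that the data have a law $Q_z$ with $\mathrm{KL}(Q_z\|Q)\le\mathcal I$ for all $z$ and some fixed $Q$. Then any list $\mathcal L$ of at most $\ell<|\mathcal Z|$ elements, computed from the data and independent randomness, satisfies
$$\mathbb P(z\in\mathcal L)\le\frac{\mathcal I+\log2}{\log(|\mathcal Z|/\ell)}. \tag{12}$$
This follows by applying data processing to the event $\{z\in\mathcal L\}$. That event has probability at most $\ell/|\mathcal Z|$ when the data are drawn from $Q$ independently of $z$.

In each part it suffices to prove the bound on average over a random choice of instance.

### A.1 Proof of part (a)

Let $\phi_w(\theta)=(1-2\|\theta-w\|)_+$. For $z\in\mathcal Z$, define
$$H(\theta)=(1-2\lambda)\theta+Y+\sum_{w\in\mathcal Z}s_w\phi_w(\theta)(2\lambda w-Y).$$
Here $Y\sim P_z$ and $s_z=1$. The other $s_w$ are independent uniform signs, independent of $Y$. These signs make many false candidates look noiseless on the observed samples.

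Each summand is $3\nu$-Lipschitz, and at most one is nonzero at any point. Hence $H$ is Lipschitz with constant $1+6\nu\le L$. Its mean is $h(\theta)=(1-2\lambda)\theta+2\lambda z$, and $H(z)=z$ surely. The instance is therefore noiseless at the solution, with $\|F(\theta)\|=2\lambda\|\theta-z\|$ and $\|F(0)\|=2\lambda$.

The operator $H$ is a function of $(Y,s)$, and this function does not depend on $z$. Let $Q$ be the law of $n$ samples with $Y\sim P_0$ and all signs uniform. The assumption on $d$ gives $k\alpha^2\ge1$, so we may take
$$\mathcal I=n(\log2+k\alpha^2)\le2nk\alpha^2 .$$
At most one element of $\mathcal Z$ lies at distance less than $\frac12$ from $\hat\theta$. By (12),
$$\mathbb P\big(\|\hat\theta-z\|<\tfrac12\big)\le\frac{2n\alpha^2}{\log k}+\frac{\log2}{k\log k}.$$
This is at most $\frac14$ when $n\le c_1n_*$ and $c_1$ is small enough. ∎

### A.2 Proof of part (b)

**Construction.** Draw $z_0,z_1,\dots$ independently and uniformly from $\mathcal Z$. Put $r_l=16^{-l}$ and $x_l=\sum_{i<l}r_iz_i$. Let $\chi_0\equiv1$ and $U_0=\mathbb V$. For $l\ge1$, define
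$$\chi_l(\theta)=\min\Big\{1,\Big(2-\frac{\|\theta-x_l\|}{4r_l}\Big)_+\Big\},\qquad U_l=\{\chi_l>0\}=\{\theta:\|\theta-x_l\|<8r_l\}.$$
With independent $Y_l\sim P_{z_l}$, set
$$H(\theta)=(1-2\lambda)\theta+2\lambda\sum_{l\ge0}r_l\chi_l(\theta)z_l+\sum_{l\ge0}r_l\{\chi_l(\theta)-\chi_{l+1}(\theta)\}(Y_l-2\lambda z_l).$$

For $l\ge1$, the set $U_{l+1}$ lies within distance $\frac32r_l$ of $x_l$. The sets $U_l$ are thus nested, and the closed shells on which the $\chi_l$ vary are disjoint. Consequently, $\sum_{l\ge1}\chi_la_l$ is $A/4$-Lipschitz whenever $\|a_l\|\le Ar_l$ for all $l$.

The first two terms of $H$ form $h$, which is therefore Lipschitz with constant $1-2\lambda+\lambda/2\le\gamma$. Summation by parts shows that the last term is Lipschitz with constant $\frac{17}4\cdot\frac32\nu\le9\nu$. So $H$ is $L$-Lipschitz.

At $\theta^*=\sum_lr_lz_l$, every $\chi_l$ equals 1, and hence $H(\theta^*)=\theta^*$ surely. Also $\|F(0)\|=2\lambda$, since $0\notin U_1$.

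**Each level takes many rounds.** Extend the algorithm so that it queries its output in every round after $n$. Let $\tau_l$ be the first round containing a query in $U_l$, with $\tau_0=1$. Put $m=\lceil\log k/(64\alpha^2)\rceil$. Call level $l$ *short* if $\tau_l<\infty$ and $\tau_{l+1}<\tau_l+m$.

Outside $U_{l+1}$, the operator $H$ agrees with
$$H^{(l)}(\theta)=(1-2\lambda)\theta+\sum_{i<l}r_i\big\{2\lambda\chi_iz_i+(\chi_i-\chi_{i+1})(Y_i-2\lambda z_i)\big\}+r_l\chi_lY_l .$$
The runs against $H$ and against $H^{(l)}$ therefore make the same queries, up to and including the first query in $U_{l+1}$.

Condition on the algorithm's randomness and on all variables of levels below $l$, in every round. This determines $\tau_l$ and leaves $z_l$ uniform. In the run against $H^{(l)}$, the queries in rounds $\tau_l,\dots,\tau_l+m-1$ are then functions of $m$ independent draws from $P_{z_l}$.

As $z_l$ ranges over $\mathcal Z$, the possible sets $U_{l+1}$ are disjoint open balls of radius $r_l/2$. These queries thus define a list of at most $qm$ values of $z_l$, and level $l$ is short only if the list contains the true value.

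The assumption on $d$ ensures that $qm\le k^{k/2}$ and that $k$ exceeds any prescribed universal constant. By (12),
$$\mathbb P(\text{level }l\text{ is short})\le\frac{mk\alpha^2+\log2}{(k/2)\log k}\le\frac1{32}+\frac1{\log k}\le\frac18 .$$

**Conclusion.** Let $l_*=\lceil2(n+1)/m\rceil$. By Markov's inequality, with probability at least $\frac34$, at most half of the levels $0,\dots,l_*-1$ are short. On this event $\tau_{l_*}\ge1+ml_*/2>n+1$, so $\hat\theta\notin U_{l_*}$. Since $\|\theta^*-x_{l_*}\|\le\frac{16}{15}r_{l_*}$, we obtain
$$\|F(\hat\theta)\|\ge\lambda\|\hat\theta-\theta^*\|\ge6\lambda r_{l_*}\ge16^{-l_*}\|F(0)\| .$$
The claim follows because $m\ge c_1n_*$. ∎

### A.3 Proof of part (c)

For a standard basis vector $z$, let
$$H(\theta)=(1-2\lambda)\theta+Y+\phi_z(\theta)(2\lambda z-Y),\qquad Y\sim P_z .$$
As in part (a), this instance is noiseless at the solution $z$, and $\|F(\theta)\|=2\lambda\|\theta-z\|$.

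Run the algorithm against the operators $\theta\mapsto(1-2\lambda)\theta+Y_t$. Let $E_z$ be the event that neither a query nor the output lies in $\{\phi_z>0\}$. On $E_z$, this run coincides with the run against $H$, and $\|F(\hat\theta)\|\ge\frac12\|F(0)\|$.

There are $d\ge2(qn+1)$ disjoint sets $\{\phi_z>0\}$, and the run produces at most $qn+1$ points. Hence some $z$ satisfies $P_0^n(E_z)\ge\frac12$. The Cauchy–Schwarz inequality gives
$$\tfrac14\le P_z^n(E_z)\Big(\sum_y\frac{P_0(y)^2}{P_z(y)}\Big)^n=P_z^n(E_z)\,(1-\alpha^2)^{-n}.$$
Therefore $P_z^n(E_z)\ge\frac14e^{-2n\alpha^2}$. ∎

## Appendix B: Proof of Lemma 1

Condition (B1) follows from the triangle inequality and from the Banach fixed point theorem applied to $h+u$.

For (B2), fix $x\ne y$ and let $X_t=(\varepsilon_t(x)-\varepsilon_t(y))/(2L\|x-y\|)$. These are i.i.d. centered elements of $E$. By Hoeffding's inequality, the process $u\mapsto m^{-1/2}\sum_{t\le m}\langle u,X_t\rangle$ has sub-Gaussian increments with respect to $\rho$. Dudley's bound then gives $\mathbb E\|\sum_{t\le m}X_t\|\le c\sqrt m\,\mathcal J_2$.

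Changing one $X_t$ changes this norm by at most 2. The bounded differences inequality therefore yields $|\sum_{t\le m}X_t|_p\le c\sqrt m(\mathcal J_2+\sqrt p)$, which is (B2).

For (B3), we use the Bernstein inequality for i.i.d. sums in [MKW+22, Appendix E.1], applied to $\xi_t/b_*\in E$. It states that, for $\delta\le\frac12$, with probability at least $1-\delta$,
$$\Big\|\sum_{t\le m}\xi_t\Big\|\le c\sqrt m\Big\{\mathbb E\|W\|+\sigma\sqrt{\log\tfrac1\delta}\Big\}+cb_*\Big\{\mathcal J_1+\log\tfrac1\delta\Big\}.$$
Integrating this tail bound gives (B3). ∎
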